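\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\PM}{\mathcal{P}(M)}
\newcommand{\pac}{\mathcal{P}^{\mathrm{ac}}(M)}
\newcommand{\Xinf}{\mathfrak{X}^\infty}
\newcommand{\Xmu}{\mathfrak{X}_\mu}
\newcommand{\bD}{\mathbf{D}}

\title[Optimal maps on Wasserstein spaces]{Optimal maps on Wasserstein spaces from the triangle inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a compact Riemannian manifold. Emami and Pass proved that optimal transport between two
probability measures on $\PM$, with cost $W_2^2$, has a unique solution, induced by a map, when the
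source is suitably regular. We give a short proof of their theorem in which the cost is never
differentiated. It rests on one consequence of the triangle inequality, applied first on $M$, where it
gives McCann's theorem, and then on $\PM$. The argument also covers the costs $h(W_2)$ for all strictly
increasing, strictly convex $h$, smooth or not, and it handles quasi-invariant reference measures
without a Rademacher theorem on $\PM$.
\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the existence and uniqueness of optimal maps between laws of random
measures on a manifold.

Let $(X,d)$ be a compact metric space, $\mathcal{P}(X)$ its set of Borel probability measures, and
$c:X\times X\to\R$ a continuous cost. For $\mu,\nu\in\mathcal{P}(X)$, Monge's problem is
\begin{equation}\label{monge}
\inf_{T_\#\mu=\nu}\int_X c(x,T(x))\,d\mu(x),
\end{equation}
the competitors being the Borel maps $T:X\to X$ under which $\nu$ is the image of $\mu$. Kantorovich's
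problem is
\begin{equation}\label{kant}
\inf_{\gamma\in\Pi(\mu,\nu)}\int_{X\times X}c(x,y)\,d\gamma(x,y),
\end{equation}
where $\Pi(\mu,\nu)$ consists of the measures on $X\times X$ with marginals $\mu$ and $\nu$. Their
minimizers are called \emph{optimal maps} and \emph{optimal plans}. For $c=d^2$, the square root of
\eqref{kant} is the \emph{Wasserstein distance} $W_2(\mu,\nu)$.

For this cost and an absolutely continuous $\mu$, the optimal plan is unique and induced by a map. This
is due to Brenier \cite{Brenier} in Euclidean space and to McCann \cite{McCann} on a Riemannian manifold
$M$. Emami and Pass \cite[Theorem 13]{EP} obtained the same conclusion on $X=(\PM,W_2)$. There the role
of volume is played by a reference measure with the \emph{Rademacher property} studied by Dello Schiavo
\cite{DS}. Results of this type have since been proved for random measures on Hilbert spaces by Pinzi and
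Savar\'e \cite{PS} and by Beiglb\"ock, Pammer and Schrott \cite{BPS}, and on strictly convex Banach
spaces by Pinzi \cite{Pinzi}. Those results use the linear structure of the base space and have
different hypotheses.

Our aim is a simpler proof of the theorem of Emami and Pass, under exactly their hypotheses. Besides
duality, their proof takes two substantial results as input. One is McCann's theorem. The other is a
formula for the derivative of $W_2^2(\cdot,\nu)$ at $\mu$ along a flow \cite[Theorem 6]{EP}, drawn from
\cite[Lemma 4.3]{DS} when $\mu\ne\nu$, and from the continuity equation and the proof of
\cite[Theorem 23.9]{Villani} when $\mu=\nu$. We keep the classical framework of duality, but assume
neither result. The derivative formula is not needed, nor is the first variation formula on $M$, and
McCann's theorem comes out of the argument in a few lines. Apart from basic facts about measures,
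geodesics and the metric $W_2$, we quote only Kantorovich duality and the finite-dimensional Rademacher
theorem.

The idea is as follows. Suppose that $x$ is sent to $y$ along a geodesic with initial velocity $v$, and
move $x$ for a short time $t$ with another velocity $w$. One can still reach $y$ by rejoining the
geodesic at its time $t$ point. This route has length at most $t|w-v|+(1-t)|v|+o(t)$, so the gradient $p$
of the Kantorovich potential at $x$ satisfies
\[
\langle p,w\rangle\le |w-v|^2-|v|^2\qquad\text{for all }w.
\]
This forces $v=-p/2$, and so $x$ determines $y$. The reasoning needs only \emph{upper} bounds on
distances. It therefore passes at once from $M$ to $\PM$, where any coupling gives an upper bound.

The detour through an intermediate point is an old device. McCann \cite{McCann} uses it to prove
superdifferentiability of $d^2$, and Cordero-Erausquin, McCann and Schmuckenschl\"ager \cite{CMS} use it
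to rescale Kantorovich potentials. Closest in spirit is the work of Ambrosio and Rajala \cite{AR}, who
combine it with a blow-up to obtain optimal maps in doubling spaces under non-branching assumptions. The
bound it gives on $\PM$ is a form of the known superdifferentiability of $W_2^2$; compare
\cite[Section 10.2]{AGS} and \cite[Section 6.3]{Vauthier}. Our contribution is the observation that this
one inequality, used twice, replaces all the differential calculus of the cost in \cite{EP}.

Section 2 recalls duality, proves the inequality and applies it on $M$. Section 3 applies it on $\PM$,
and the main theorem is stated and deduced in Section 4. Section 5, on which nothing earlier depends,
weakens the hypotheses on the cost and treats quasi-invariant reference measures.

\section{Preliminaries}
\subsection{Tools from optimal transport}
We use Kantorovich duality in the following form \cite[Theorems 4.1 and 5.10]{Villani}.

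\begin{theorem}\label{duality}
Let $X$ be a compact metric space, $c:X\times X\to\R$ continuous and $\mu,\nu\in\mathcal{P}(X)$. Then
\eqref{kant} has a solution. Moreover, there are continuous functions $U,V:X\to\R$ with
$U(x)=\min_{y\in X}\,[c(x,y)-V(y)]$ such that every solution is concentrated on the compact set
\[
\Gamma:=\{(x,y):U(x)+V(y)=c(x,y)\}.
\]
\end{theorem}

We call $U$ the \emph{potential} and $\Gamma$ the \emph{contact set}. The formula for $U$ gives
\begin{equation}\label{contact}
U(z)-U(x)\le c(z,y)-c(x,y)\qquad\text{for }(x,y)\in\Gamma,\ z\in X.
\end{equation}
It also shows that $U$ is Lipschitz whenever the functions $c(\cdot,y)$ share a Lipschitz constant, as
they do for $c=d^2$. The next lemma is the usual criterion for the existence of an optimal map.

\begin{lemma}\label{graph}
Suppose that for $\mu$-a.e.\ $x$ there is at most one $y$ with $(x,y)\in\Gamma$. Then \eqref{kant} has a
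unique solution. It equals $(\mathrm{id},T)_\#\mu$ for a Borel map $T$, which is the $\mu$-a.e.\ unique
solution of \eqref{monge}.
\end{lemma}

\begin{proof}
Let $A$ be a Borel set of full measure consisting of such points. The minimum defining $U$ is attained,
so each $x\in A$ has exactly one partner $T(x)$. Since $\Gamma$ is compact, $T$ is continuous on $A$;
extend it by a constant. Every optimal plan is concentrated on $\Gamma\cap(A\times X)$, and so equals
$(\mathrm{id},T)_\#\mu$. Any competitor $S$ in \eqref{monge} gives a plan $(\mathrm{id},S)_\#\mu$, and
therefore costs strictly more than $T$ unless $S=T$ $\mu$-a.e.
\end{proof}

Here is the inequality on which the paper rests.

\begin{lemma}\label{key}
Let $c=d^2$, $(x,y)\in\Gamma$ and $0<t<1$. If $x_t,y_t\in X$ and $d(y_t,y)\le(1-t)\,d(x,y)$, then
\[
\frac{U(x_t)-U(x)}{t}\le\Big(\frac{d(x_t,y_t)}{t}\Big)^2-d^2(x,y).
\]
\end{lemma}

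\begin{proof}
By the triangle inequality, $d(x_t,y)\le t\,\frac{d(x_t,y_t)}{t}+(1-t)\,d(x,y)$. The function
$s\mapsto s^2$ is increasing and convex on $[0,\infty)$, so
\[
d^2(x_t,y)\le t\Big(\frac{d(x_t,y_t)}{t}\Big)^2+(1-t)\,d^2(x,y).
\]
Insert this in \eqref{contact} with $z=x_t$ and divide by $t$.
\end{proof}

After letting $t\downarrow0$, we will use the following fact about vectors $p,v$ in a real Hilbert space:
\begin{equation}\label{hilbert}
\langle p,w\rangle\le|w-v|^2-|v|^2\ \text{ for all }w\qquad\Longrightarrow\qquad v=-\tfrac12p.
\end{equation}
Indeed, the hypothesis reads $\langle p+2v,w\rangle\le|w|^2$. For $w=v+\frac12p$ it says
$2|w|^2\le|w|^2$, so this $w$ is zero.

\subsection{Riemannian manifolds}
From now on, as in \cite{EP}, $(M,g)$ is a smooth, compact, connected Riemannian manifold without
boundary, with distance $d$. We write $\pac$ for the probability measures that have a density with
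respect to volume. A vector field $v$ defines the map $\exp(v):x\mapsto\exp_x(v(x))$.

Two smooth curves with $\alpha(0)=\beta(0)=x$ satisfy
\begin{equation}\label{curves}
\limsup_{t\downarrow0}\frac{d(\alpha(t),\beta(t))}{t}\le|\dot\alpha(0)-\dot\beta(0)|.
\end{equation}
To see this, join $\beta(t)$ to $\alpha(t)$ by a straight segment, parametrized on $[0,1]$, in a chart
around $x$. Its velocity is $t(\dot\alpha(0)-\dot\beta(0))+o(t)$, and the metric tensor along it is
$g_x+o(1)$.

The first application of Lemma \ref{key} yields the part of McCann's theorem \cite{McCann} that we need.

\begin{lemma}[McCann]\label{mccann}
For $\mu\in\pac$ and $\nu\in\PM$, there is a bounded Borel vector field $v$ such that
\[
\nu=\exp(v)_\#\mu\qquad\text{and}\qquad\int_M|v|^2\,d\mu=W_2^2(\mu,\nu).
\]
\end{lemma}

\begin{proof}
Let $\phi$ and $\Gamma$ be the potential and contact set for $\mu$, $\nu$ and $c=d^2$. Since $\phi$ is
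Lipschitz, it is differentiable $\mu$-a.e.\ by Rademacher's theorem. Put $v=-\frac12\nabla\phi$ where
$\phi$ is differentiable, and $v=0$ elsewhere.

Let $(x,y)\in\Gamma$ with $\phi$ differentiable at $x$, and write $y=\exp_x(u)$ with $|u|=d(x,y)$. Given
$w\in T_xM$, apply Lemma \ref{key} with $x_t=\exp_x(tw)$ and $y_t=\exp_x(tu)$. Letting $t\downarrow0$ and
using \eqref{curves}, we get
\[
\langle\nabla\phi(x),w\rangle\le|w-u|^2-|u|^2.
\]
By \eqref{hilbert}, $u=v(x)$. Hence $y=\exp_x(v(x))$ and $d(x,y)=|v(x)|$ almost everywhere with respect
to an optimal plan, which gives both assertions.
\end{proof}

\section{The space of probability measures on a Riemannian manifold}
\subsection{Metric properties of \texorpdfstring{$\PM$}{P(M)}}
The distance $W_2$ makes $\PM$ a compact metric space, whose topology is that of weak convergence
\cite[Chapter 6]{Villani}. Thus Section 2.1 applies to $X=\PM$. For Borel maps $F,G:M\to M$, the plan
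$(F,G)_\#\mu$ shows that
\begin{equation}\label{coupling}
W_2^2(F_\#\mu,G_\#\mu)\le\int_M d^2(F(x),G(x))\,d\mu(x).
\end{equation}

\subsection{Flows on \texorpdfstring{$\PM$}{P(M)}}
Our notation is based on \cite{DS,EP}. Let $\Xinf$ be the space of smooth vector fields on $M$. Its
completion $\Xmu$ in the $L^2(\mu)$ norm is the Hilbert space of all $\mu$-square-integrable vector
fields, with inner product $\langle\cdot,\cdot\rangle_\mu$ and norm $\|\cdot\|_\mu$. Fix a countable set
$\mathcal{D}\subseteq\Xinf$ that is dense in $\Xinf$ for the supremum norm. It is then dense in $\Xmu$
for every $\mu$.

A field $w\in\Xinf$ has a flow $\psi^{w,t}:M\to M$, which acts on measures by
$\Psi^{w,t}\mu:=(\psi^{w,t})_\#\mu$. For a Lipschitz function $U:\PM\to\R$, set
\[
\partial^+_wU(\mu):=\limsup_{t\downarrow0}\frac{U(\Psi^{w,t}\mu)-U(\mu)}{t}.
\]
The second application of Lemma \ref{key} bounds this quantity.

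\begin{lemma}\label{upper}
Let $U$ and $\Gamma$ be a potential and its contact set for $X=\PM$ and $c=W_2^2$. Let
$(\mu,\nu)\in\Gamma$ with $\mu\in\pac$, and take $v$ from Lemma \ref{mccann}. Then
\[
\partial^+_wU(\mu)\le\|w-v\|_\mu^2-\|v\|_\mu^2\qquad\text{for all }w\in\Xinf.
\]
\end{lemma}

\begin{proof}
For $0<t<1$, put $\mu_t=\Psi^{w,t}\mu$ and $\nu_t=\exp(tv)_\#\mu$. By \eqref{coupling},
\[
W_2(\nu_t,\nu)\le(1-t)\|v\|_\mu=(1-t)\,W_2(\mu,\nu)
\]
and
\[
\limsup_{t\downarrow0}\frac{W_2^2(\mu_t,\nu_t)}{t^2}
\le\limsup_{t\downarrow0}\int_M\frac{d^2\big(\psi^{w,t}(x),\exp_x(tv(x))\big)}{t^2}\,d\mu(x)
\le\|w-v\|_\mu^2.
\]
The last step follows from \eqref{curves} and the reverse Fatou lemma, the integrand being at most
$(\sup|w|+\sup|v|)^2$. Now apply Lemma \ref{key} with $(x,y,x_t,y_t)=(\mu,\nu,\mu_t,\nu_t)$.
\end{proof}

It remains to recall the hypothesis on the reference measure \cite[Definition 9]{EP}.

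\begin{definition}
A measure $\PP_0\in\mathcal{P}(\PM)$ has the \emph{Rademacher property} if each Lipschitz function
$U:\PM\to\R$ admits a measurable section $\mu\mapsto\bD U(\mu)\in\Xmu$ such that, for each $w\in\Xinf$,
\[
\frac{U(\Psi^{w,t}\mu)-U(\mu)}{t}\longrightarrow\langle\bD U(\mu),w\rangle_\mu
\qquad\text{in }L^2(\PP_0)\text{ as }t\to0.
\]
\end{definition}

Convergence in $L^2$ implies almost everywhere convergence along some sequence $t_n\downarrow0$. So for
each $w\in\Xinf$ the Rademacher property gives
\begin{equation}\label{lower}
\langle\bD U(\mu),w\rangle_\mu\le\partial^+_wU(\mu)\qquad\text{for }\PP_0\text{-a.e.\ }\mu.
\end{equation}

\section{Optimal transport on the space \texorpdfstring{$\PM$}{P(M)}}
We can now prove \cite[Theorem 13]{EP}.

\begin{theorem}[Emami--Pass]\label{main}
Let $\PP_0,\PP_1,\PP_2\in\mathcal{P}(\PM)$. Suppose that $\PP_0$ has the Rademacher property, that
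$\PP_1\ll\PP_0$, and that $\PP_1(\pac)=1$. Then problem \eqref{kant} between $\PP_1$ and $\PP_2$, with
cost $W_2^2$, has a unique solution. It equals $(\mathrm{id},T)_\#\PP_1$ for a Borel map $T:\PM\to\PM$,
which is the $\PP_1$-a.e.\ unique solution of \eqref{monge}.
\end{theorem}

\begin{proof}
Let $U$ and $\Gamma$ be given by Theorem \ref{duality}; recall that $U$ is Lipschitz. Since $\mathcal{D}$
is countable, $\PP_1$-a.e.\ $\mu$ lies in $\pac$ and satisfies \eqref{lower} for all $w\in\mathcal{D}$.
Fix such a $\mu$, let $(\mu,\nu)\in\Gamma$, and take $v$ from Lemma \ref{mccann}. By \eqref{lower} and
Lemma \ref{upper},
\[
\langle\bD U(\mu),w\rangle_\mu\le\|w-v\|_\mu^2-\|v\|_\mu^2
\]
for all $w\in\mathcal{D}$, and hence by density for all $w\in\Xmu$. Now \eqref{hilbert} gives
$v=-\frac12\bD U(\mu)$ $\mu$-a.e., so that
\[
\nu=\exp\big(-\tfrac12\bD U(\mu)\big)_\#\mu.
\]
Thus $\mu$ determines $\nu$, and Lemma \ref{graph} completes the proof.
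\end{proof}

\begin{remark}
The condition $\mu\in\pac$ serves only to produce the field $v$. It is therefore enough that
$\PP_1$-a.e.\ $\mu$ satisfy the conclusion of Lemma \ref{mccann} for every $\nu$; compare
\cite[Remark 14]{EP}. Also, because \eqref{lower} is one-sided, we never have to upgrade the $L^2$ limit
in the Rademacher property to a pointwise derivative, as is done in \cite[Lemma 11]{EP}.
\end{remark}

\section{Extension to more general costs and reference measures}
Emami and Pass also treat the costs $h(W_2)$ with $h$ strictly increasing, strictly convex and of class
$C^2$ \cite[Theorem 15]{EP}. As we do not differentiate the cost, the smoothness assumption can be
dropped.

We can also bypass the main theorem of \cite{DS}, which is how the Rademacher property is verified in
\cite{EP}. Call $\PP_0$ \emph{quasi-invariant} if $\PP_0$ and $(\Psi^{w,t})_\#\PP_0$ have the same null
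sets for all $w\in\Xinf$ and $t\in\R$. That theorem assumes quasi-invariance together with a lower bound
on the corresponding densities, an integration by parts formula and the absence of atoms; see
\cite[Assumption 7]{EP}. For the transport problem, quasi-invariance alone suffices.

\begin{theorem}\label{extension}
Let $h:[0,\infty)\to\R$ be strictly increasing and strictly convex, and let
$\PP_0,\PP_1,\PP_2\in\mathcal{P}(\PM)$ satisfy $\PP_1\ll\PP_0$ and $\PP_1(\pac)=1$. If $\PP_0$ has the
Rademacher property or is quasi-invariant, then the conclusions of Theorem \ref{main} hold for the cost
$h(W_2)$.
\end{theorem}

\begin{proof}
The difference quotients of $h$ on $[0,R]$ lie between $0$ and $h(R+1)-h(R)$. Hence the cost is
Lipschitz, and Theorem \ref{duality} provides a Lipschitz potential $U$ with contact set $\Gamma$. The
proofs of Lemmas \ref{key} and \ref{upper} use only that the cost is a continuous, increasing, convex
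function of the distance. For $(\mu,\nu)\in\Gamma$ with $\mu\in\pac$, and $v$ from Lemma \ref{mccann},
they now give
\begin{equation}\label{upperh}
\partial^+_wU(\mu)\le\limsup_{t\downarrow0}h\Big(\frac{W_2(\mu_t,\nu_t)}{t}\Big)-h(W_2(\mu,\nu))
\le h(\|w-v\|_\mu)-h(\|v\|_\mu).
\end{equation}

We claim that for each $w\in\Xinf$,
\begin{equation}\label{twosided}
\partial^+_wU(\mu)+\partial^+_{-w}U(\mu)\ge0\qquad\text{for }\PP_0\text{-a.e.\ }\mu.
\end{equation}
Under the Rademacher property, add the inequalities \eqref{lower} for $w$ and $-w$. Under
quasi-invariance we use the averaging step from the usual proof of Rademacher's theorem; compare
\cite{RS,DS}. The function $f(t,\mu)=U(\Psi^{w,t}\mu)$ is jointly continuous, and it is Lipschitz in $t$
by \eqref{coupling}. Let $N$ be the set of $\mu$ for which $f(\cdot,\mu)$ is not differentiable at $0$.
It is Borel, since differentiability can be tested along rational $t$. As
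$f(t,\Psi^{w,s}\mu)=f(t+s,\mu)$, every $\mu$ satisfies $\Psi^{w,s}\mu\notin N$ for a.e.\ $s$. By Fubini's
theorem, $((\Psi^{w,s})_\#\PP_0)(N)=0$ for some $s$, and so $\PP_0(N)=0$. Outside $N$ the sum in
\eqref{twosided} vanishes, because $\Psi^{-w,t}=\Psi^{w,-t}$. This proves the claim.

Consequently $\PP_1$-a.e.\ $\mu$ lies in $\pac$ and satisfies \eqref{twosided} for all $w\in\mathcal{D}$.
Fix such a $\mu$. Let $(\mu,\nu_1),(\mu,\nu_2)\in\Gamma$, with fields $v_1,v_2$ from Lemma \ref{mccann}.
Adding \eqref{upperh} for $(v_1,w)$ and for $(v_2,-w)$ gives
\[
h(\|v_1\|_\mu)+h(\|v_2\|_\mu)\le h(\|v_1-w\|_\mu)+h(\|v_2+w\|_\mu)
\]
for all $w\in\mathcal{D}$, and hence for all $w\in\Xmu$. With $w=\frac12(v_1-v_2)$ we obtain
\[
h(\|v_1\|_\mu)+h(\|v_2\|_\mu)\le2h\Big(\Big\|\frac{v_1+v_2}{2}\Big\|_\mu\Big)
\le2h\Big(\frac{\|v_1\|_\mu+\|v_2\|_\mu}{2}\Big).
\]
Strict convexity of $h$ forces $\|v_1\|_\mu=\|v_2\|_\mu$. Strict monotonicity then shows that
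$\frac12(v_1+v_2)$ has this same norm, so $v_1=v_2$ in $\Xmu$ by the parallelogram law. Therefore
$\nu_1=\nu_2$, and Lemma \ref{graph} applies.
\end{proof}

\end{document}
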